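\documentclass{amsart}
\usepackage{euscript}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\EuScript{E}}
\newcommand{\M}{\EuScript{M}}
\newcommand{\HH}{\EuScript{H}}
\newcommand{\calC}{\EuScript{C}}
\newcommand{\PG}{P\Gamma}
\newcommand{\ch}{\C H}
\newcommand{\piorb}{\pi_1^{\mathrm{orb}}}
\newcommand{\e}{\varepsilon}
\newcommand{\ip}[2]{\langle#1\,|\,#2\rangle}
\newcommand{\height}{\operatorname{ht}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Generators for braid-like groups, by continuation of sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Allcock and Basak gave a condition under which the orbifold fundamental
group of a hyperplane complement, modulo a discrete group, is generated
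by the meridians around the hyperplanes nearest the basepoint. We give
a short proof, by continuing one section of a covering space over
larger and larger balls. We also reprove their application to the
arrangement in $\ch^{13}$ related to the monster. There a single
integer identity replaces their planar estimates and their
classification of roots.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec-intro}

\noindent
Fox and Neuwirth \cite{FN} obtained the braid group from the action of
$S_n$ on $\C^n$, by deleting the mirrors and taking the fundamental
group of the orbit space. In this picture the standard generators are
half-turns around the mirrors nearest a well-chosen basepoint. Allcock
and Basak \cite{AB1} showed that the nearest mirrors supply generators
in much greater generality. Our purpose is to give a simpler proof of
their theorem.

Here is the setting. The space $X$ is $\C^n$, complex hyperbolic space
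$\ch^n$, or the Hermitian symmetric space of $\mathrm{O}(2,n)$. We are
given a locally finite family $\M$ of complex hyperplanes, with union
$\HH$, a discrete group $\PG$ of isometries preserving $\HH$, and a
basepoint $a\in X-\HH$. The basepoint need not be generic and may have
nontrivial stabilizer. The \emph{braid-like group} is
$$
G_a=\piorb\bigl((X-\HH)/\PG,a\bigr).
$$
The elements of $\PG$ that rotate $X$ about a hyperplane $C\in\M$ form
a cyclic group, of order $n_C$ say, generated by the rotation $R_C$
through $2\pi/n_C$. The \emph{meridian} $(\mu_C,R_C)\in G_a$ runs from
$a$ almost to $C$, turns about $C$ through this angle, and continues to
$R_C(a)$. Precise definitions are in section~\ref{sec-quotients}. The
main result of \cite{AB1} is the following.

\begin{theorem}[{\cite[Thm.~1.2]{AB1}}]
\label{thm-main}
Let $\calC$ be the set of hyperplanes in $\M$ at least distance from
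$a$, and assume that the $R_C$ with $C\in\calC$ generate $\PG$. For
$H\in\M$ let $p_H$ be the projection of $a$ to $H$. Assume that whenever
$H\notin\calC$ we have $d(R(a),p_H)<d(a,p_H)$ for a suitable power $R$
of one of these $R_C$. Then the meridians $(\mu_C,R_C)$ with
$C\in\calC$ generate $G_a$.
\end{theorem}

The example that motivated it is an arrangement in $\ch^{13}$ built
from the Leech lattice, which we describe in
section~\ref{sec-arrangement}. Allcock \cite{Al-monstrous} conjectured
that its braid-like group becomes the bimonster when the squares of the
meridians are killed; see the recent preprint of Engel and Looijenga
\cite{EL} for a proof. In this example distances are measured from a
cusp $\rho$, or more precisely from a horoball centered there. The
meridians of the nearest mirrors are called Leech meridians.

\begin{theorem}[{\cite[Thm.~1.5]{AB1}}]
\label{thm-leech}
The Leech meridians generate the group
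$\piorb\bigl((\ch^{13}-\HH)/\PG,a\bigr)$.
\end{theorem}

The generating set of size $26$ in \cite{AB2} is derived from this one.

The only earlier proofs we know are those of \cite{AB1}, which have two
stages. The first attaches a loop to every hyperplane, with detours
around the other hyperplanes, and shows that these loops generate
$\pi_1(X-\HH)$, and likewise within each ball. It uses van Kampen's
theorem repeatedly, justified by a comparison-triangle argument. The
second stage is another induction, which expresses each of these loops
in terms of meridians and nearer loops by an explicit homotopy.

We bypass the intermediate generating set, and with it both stages. The
meridians determine a covering space of $X-\HH$ to which the $R_C$
lift, and the theorem says that this cover has a section. Take the
largest ball $B$ around $a$ over which a section through the basepoint
exists. Only a hyperplane $H$ tangent to $B$ can stop the section from
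extending further (lemma~\ref{lem-extension}). If $H\in\calC$ then it
does not, since a power of its meridian encircles it. If
$H\notin\calC$ then it does not either, since by symmetry the section
is already defined over $R(B)$, which contains the point of tangency.

Several ideas are inherited from \cite{AB1}: growing a ball or
horoball, using scalar multiplication to study the arrangement near a
boundary point (their lemma~2.3), and condition \eqref{eq-condition}
below (one of the hypotheses of their lemma~3.1). But we use none of
that paper's results. Continuation across a moving sphere is a
classical device in several complex variables; see \cite{MP} for
functions and \cite{Lavoine} for covers.

For theorem~\ref{thm-leech} we choose reflections just as
\cite[\S5]{AB1} does. The method goes back to Conway \cite{Conway}, and
was adapted to this lattice in \cite{Al-Leech} and \cite{Basak}. Our
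simplification is to measure the effect of the reflection in integers.
This removes the analysis of regions in $\C$, the enumeration of orbits
of roots, and all use of the automorphism group of the complex Leech
lattice. One exceptional configuration survives. Like \cite{AB1} we
treat it by exhibiting two points, which for us are small integer
combinations of three vectors.

Section~\ref{sec-complements} proves the extension lemma and
section~\ref{sec-quotients} deduces theorem~\ref{thm-main}.
Sections \ref{sec-arrangement} and~\ref{sec-leech} are needed only for
theorem~\ref{thm-leech}.

\section{Sections over arrangement complements}
\label{sec-complements}

\noindent
The space $X$ is complete, simply connected and nonpositively curved,
and its hyperplanes are totally geodesic. So the exponential map at any
$p$ is a diffeomorphism $T_pX\to X$, under which the hyperplanes
through $p$ become complex linear hyperplanes. Also, the distance to a
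closed convex set is a convex function \cite[Cor.~II.2.5]{BH}.

For theorem~\ref{thm-main} we set $A=\{a\}$. For
theorem~\ref{thm-leech} we also allow $A$ to be a closed horoball in
$\ch^n$ that contains $a$ and misses $\HH$, and whose $\PG$-stabilizer
is cocompact on $\partial A$. In both cases $d(A,\cdot)$ is convex, and
outside $A$ it is smooth without critical points. Each $H\in\M$ has a
unique point $p_H$ nearest $A$. We use the following convex open sets:
\begin{itemize}
\item $B_r=\{x\in X: d(A,x)<r\}$, for $0<r\leq\infty$;
\item $U_p$, the largest open ball centered at $p\in X$ that meets only
those members of $\M$ that contain $p$ (it may be all of $X$).
\end{itemize}
For $H\in\M$ we abbreviate $B_{d(A,H)}$ to $B_H$ and $U_{p_H}$ to $U_H$.

Let $Y\to X-\HH$ be a covering space. By a \emph{section over} an open
set $W\subseteq X$ we mean a continuous section over $W-\HH$. If $W$ is
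connected then so is $W-\HH$, since hyperplanes have real
codimension~$2$. This gives a uniqueness principle that we use
throughout: \emph{if sections over two convex open sets agree at one
point, then they agree on the whole intersection.}

Let $\sigma$ be a section over $B=B_r$. Call a loop in $X-\HH$
\emph{$\sigma$-closed} if it is based at a point $c\in B$ and its lift
starting at $\sigma(c)$ is a loop. Every loop in $B-\HH$ is
$\sigma$-closed. The property is preserved by homotopies in $X-\HH$
during which the basepoint stays in $B$.

\begin{lemma}[Extension]
\label{lem-extension}
Let $\sigma$ be a section over $B=B_r$, with $r<\infty$. Suppose that
for each $H\in\M$ with $d(A,H)=r$, some $\sigma$-closed loop in
$U_H-\HH$ has linking number~$1$ with $H$. Then $\sigma$ extends over
$B_{r'}$ for some $r'>r$.
\end{lemma}

\begin{proof}
First we fix $p\in\partial B$ and extend $\sigma$ over $U=U_p$.
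Identify $X$ with $T_pX$, so that $U$ is a ball centered at $0$ and the
finitely many hyperplanes meeting it are linear. Let $f$ be the complex
linear form whose real part is the derivative of $-d(A,\cdot)$ at $p$.
Any compact subset of $\{\Re f>0\}$ is carried into $B\cap U$ by all
small enough positive scalars. In particular we may fix
$c\in(B\cap U)-\HH$ with $f(c)$ real and positive. Put $T=\ker f$. By
convexity $p$ minimizes $d(A,\cdot)$ on $T$, so $T$ misses $B$.

There is a $\sigma$-closed loop $\lambda$ in $U-\HH-T$, based at $c$,
that links $T$ once. Indeed, if $T\in\M$ then $p=p_T$, and we take the
loop in the hypothesis and move its basepoint to $c$ within
$(B\cap U)-\HH$. If $T\notin\M$ then we join $c$ to a small circle
around a point of $(T\cap U)-\HH$, getting a loop that is
null-homotopic in $U-\HH$.

We claim that every loop $\gamma\colon[0,1]\to U-\HH$ based at $c$ is
$\sigma$-closed. After perturbing $\gamma$ off $T$ and multiplying by a
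power of $\lambda$, we may suppose it has linking number~$0$ with $T$.
Then $f(\gamma(t))=f(c)e^{g(t)}$ with $g$ continuous and $g(0)=g(1)=0$.
Shrink $\gamma$ to $\e\gamma$, and then deform it through the loops
$$
t\mapsto \e\,e^{-ug(t)}\gamma(t)\qquad(0\leq u\leq1).
$$
For small $\e>0$ all these loops lie in $U$. They miss $\HH$ because
scalars preserve linear hyperplanes, and their basepoints lie on the
segment from $c$ to $\e c$, which is in $B$. On the final loop $f$ has
the constant value $\e f(c)$, so for small $\e$ that loop lies in $B$.
This proves the claim. By the lifting criterion there is a section
$\sigma_p$ over $U_p$ that agrees with $\sigma$ at $c$, hence over
$B\cap U_p$.

Now suppose $p,q\in\partial B$ and that the balls $U_p$ and $U_q$
overlap. Then $U_p\cap U_q$ meets the geodesic segment from $p$ to $q$,
which lies in the closure of $B$. Being open, $U_p\cap U_q$ therefore
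meets $B-\HH$. There $\sigma_p=\sigma=\sigma_q$, so $\sigma_p$ and
$\sigma_q$ agree over $U_p\cap U_q$. Thus $\sigma$ extends over the open
set $B\cup\bigcup_{p\in\partial B}U_p$. This set contains the closure
of $B$, so by compactness it contains some $B_{r'}$ with $r'>r$. (For a
horoball, use compactness modulo the stabilizer of $A$, which preserves
this open set.)
\end{proof}

\section{Meridians in quotients of arrangement complements}
\label{sec-quotients}

\noindent
An element of $G_a$ is a pair $(\gamma,g)$, where $g\in\PG$ and
$\gamma$ is a homotopy class of paths in $X-\HH$ from $a$ to $g(a)$.
Composing paths from left to right, the product is
$(\gamma,g)(\gamma',g')=(\gamma\cdot g(\gamma'),gg')$. The kernel of
the projection $G_a\to\PG$ is $\pi_1(X-\HH,a)$.

Let $\calC$ be the set of hyperplanes nearest $A$, and let $C\in\calC$.
Choose a point $c\neq p_C$ close to $p_C$ on the shortest geodesic from
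$A$ to $C$. Let $\alpha$ be a path from $a$ to $c$ in $B_C$. It is
unique up to homotopy, since $B_C$ is convex and misses $\HH$. Let
$\beta$ be the positively oriented circular arc from $c$ to $R_C(c)$,
of angle $2\pi/n_C$, in the complex line normal to $C$ at $p_C$. The
meridian of $C$ is $(\mu_C,R_C)$, where
$$
\mu_C=\alpha\cdot\beta\cdot R_C(\alpha)^{-1}.
$$
It does not depend on $c$. (In \cite{AB1} this path is called
$\mu_{a,C}$ or $\mu_{a,A,C}$.) Writing $\lambda_C$ for the full circle
that begins with $\beta$, we have
\begin{equation}
\label{eq-power}
(\mu_C,R_C)^{n_C}=(\alpha\lambda_C\alpha^{-1},1).
\end{equation}

Both theorems of the introduction come from the next one.

\begin{theorem}
\label{thm-criterion}
Suppose the $R_C$ with $C\in\calC$ generate $\PG$, and that for each
$H\in\M-\calC$ there is a power $R$ of one of them such that
\begin{equation}
\label{eq-condition}
U_H\cap R(B_H)\ \text{ meets both $H$ and $B_H$.}
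\end{equation}
Then the meridians $(\mu_C,R_C)$ with $C\in\calC$ generate $G_a$.
\end{theorem}

\begin{proof}
Let $G$ be the subgroup they generate, and $N=G\cap\pi_1(X-\HH,a)$.
Since $G$ maps onto $\PG$, we need only show $N=\pi_1(X-\HH,a)$. Let
$Y$ be the connected cover of $X-\HH$ corresponding to $N$. Its points
are the classes $[\delta]$ of paths starting at $a$, where
$[\delta]=[\delta']$ when $\delta'\delta^{-1}$ is a loop in $N$. It is
enough to find a section over $X$. Because $(\mu_C,R_C)$ normalizes
$N$, the formula
$$
\tilde R_C[\delta]=[\mu_C\cdot R_C(\delta)]
$$
defines a lift of $R_C$ to $Y$.

Consider sections over the sets $B_t$ that send $a$ to the class of the
constant path. There is at most one for each $t$, and there is one when
$t$ is so small that $B_t$ misses $\HH$. Taking their union, we get a
largest $r\in(0,\infty]$ for which there is such a section $\sigma$
over $B=B_r$. Explicitly, $\sigma(x)$ is the class of any path from $a$
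to $x$ in $B-\HH$. Supposing $r<\infty$, we will get a contradiction by
checking the hypothesis of lemma~\ref{lem-extension}. So let $H\in\M$
have $d(A,H)=r$, that is, $B_H=B$.

If $H\in\calC$ then $\alpha\lambda_H\alpha^{-1}\in N$ by
\eqref{eq-power}, and $\alpha$ lies in $B$. So the circle $\lambda_H$
is $\sigma$-closed, as required.

If $H\notin\calC$ then take $R=R_C^i$ as in \eqref{eq-condition}. Since
$C$ is nearer $A$ than $H$ is, $B$ contains a ball $D$ centered at
$p_C$. This ball is $R_C$-invariant, and we may suppose it contains the
arc $\beta$ of $\mu_C$. Then
$$
\tilde R_C\,\sigma(c)=[\mu_C\cdot R_C(\alpha)]=[\alpha\beta]
=\sigma(R_C(c)).
$$
By uniqueness, $\tilde R_C\,\sigma R_C^{-1}=\sigma$ over $D$. Therefore
the section $\tilde R_C^i\,\sigma R_C^{-i}$ over $R(B)$ agrees with
$\sigma$ over $D$, hence over $B\cap R(B)$. So every loop in $R(B)-\HH$
with basepoint in $B$ is $\sigma$-closed. By \eqref{eq-condition},
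within the convex open set $U_H\cap R(B)$ we can join a point of $B$ to
a small circle around a generic point of $H$, avoiding $\HH$. This
gives the required loop.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm-main}]
Take $A=\{a\}$. The hypothesis says that $p_H$ lies in the open set
$U_H\cap R(B_H)$. It also lies in $H$ and in the closure of $B_H$, so
\eqref{eq-condition} holds.
\end{proof}

\begin{remark}
The generators of $\pi_1(X-\HH,a)$ in \cite[Thm.~1.1]{AB1} were not
needed, but that theorem also follows from lemma~\ref{lem-extension}.
For each $H\in\M$ choose any loop $\alpha\lambda\alpha^{-1}$ based at
$a$, with $\alpha$ in $B_H-\HH$, and $\lambda$ in $U_H-\HH$ linking $H$
once. For the cover defined by the subgroup they generate, the
hypothesis of the lemma holds at every radius. So this subgroup is all
of $\pi_1(X-\HH,a)$.
\end{remark}

\section{The arrangement in $\ch^{13}$}
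\label{sec-arrangement}

\noindent
We use the conventions of \cite[\S4]{AB1}. Put $\omega=e^{2\pi i/3}$,
$\E=\Z[\omega]$ and $\theta=\omega-\bar\omega=\sqrt{-3}$. Hermitian
forms are linear in the first variable, and the norm of $v$ is
$v^2=\ip{v}{v}$. Let $\Lambda$ be the complex Leech lattice
\cite{Wilson}, scaled to have minimal norm~$6$. It has rank $12$ over
$\E$ and its inner products lie in $\theta\E$. Define
$L=\Lambda\oplus\E^2$, with
$$
\ip{(\xi;m,w)}{(\xi';m',w')}
=\ip{\xi}{\xi'}+\bar\theta m\bar w'+\theta w\bar m'.
$$
This form has signature $(13,1)$ and also takes values in $\theta\E$.
We take $X=\ch^{13}$ to be the set of negative lines in
$L\otimes_\E\C$, and $\PG$ to be the isometry group of $L$ modulo
scalars. The \emph{roots} are the $s\in L$ with $s^2=3$, and $\M$
consists of their mirrors $s^\perp$. Distances are given by
\begin{equation}
\label{eq-distance}
\cosh^2d(v,v')=\frac{|\ip{v}{v'}|^2}{v^2\,v'^2},
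\qquad
\sinh^2d(v,s^\perp)=-\frac{|\ip{v}{s}|^2}{v^2\,s^2}.
\end{equation}
The two \emph{triflections} in a root $s$ are the maps
$v\mapsto v-\frac13\eta\ip{v}{s}s$, where $\eta$ is $1-\omega$ or
$1-\bar\omega$. They preserve $L$, so they are powers of $R_{s^\perp}$.

The cusp is the null vector $\rho=(0;0,1)$. The horoballs centered
there are the sublevel sets of the function
$\height_\rho(v)=-|\ip{v}{\rho}|^2/v^2$, and similarly for any
translate of $\rho$. Let $s=(\xi;m,w)$ be a root. Then $m\neq0$,
because $\Lambda$ has no vectors of norm~$3$. Put
$$
h=|m|^2,\qquad \hat s=\bar m s/\theta,\qquad p=\rho+\hat s.
$$
From $\ip{\rho}{s}=\theta\bar m$ we get
\begin{equation}
\label{eq-products}
\hat s^2=h,\qquad \ip{p}{\hat s}=0,\qquad
\ip{\hat s}{\rho}=\ip{p}{\rho}=p^2=-h.
\end{equation}
So $p$ is the orthogonal projection of $\rho$ to $H=s^\perp$. It
represents the point $p_H$, and $B_H=\{\height_\rho<h\}$. We call
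$h=|\ip{s}{\rho}|^2/3$ the \emph{height} of $s$.

The mirrors nearest $\rho$ are therefore those of the \emph{Leech
roots} $l=(\lambda;1,w)$. Every $\lambda\in\Lambda$ occurs, for example
with $w=\omega(\lambda^2-3)/3$, and if $l$ is a Leech root then so are
$l\pm\rho$. We take $A$ to be any horoball $\{\height_\rho\leq h_0\}$
with $0<h_0<1$, and $a$ to be any point of it. The \emph{Leech
meridians} are the meridians of the mirrors $l^\perp$.

We quote three facts, all of which \cite{AB1} also takes as input.
\begin{enumerate}
\item\label{fact-covering}
Every $v\in\Lambda\otimes_\E\C$ satisfies $(v-\lambda)^2\leq3$ for some
$\lambda\in\Lambda$. This is the covering radius theorem of \cite{CPS},
at our scale.
\item\label{fact-cocompact}
The $\PG$-stabilizer of $\rho$ is cocompact on $\partial A$, since it
contains a lattice in the Heisenberg group \cite{Al-Leech}.
\item\label{fact-generate}
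The triflections in the Leech roots generate $\PG$
\cite{Basak}\cite{Al-Y555}.
\end{enumerate}

\section{Generation by the Leech meridians}
\label{sec-leech}

\noindent
It remains to check \eqref{eq-condition} for a root $s=(\xi;m,w)$ of
height $h>1$. We keep the notation $H$, $\hat s$ and $p$. The first
lemma finds the reflection and the second shows that it works.

\begin{lemma}
\label{lem-reduction}
There is a triflection $R$ in a Leech root for which one of the
following holds:
\begin{enumerate}
\item[(a)] $R(B_H)$ meets $H$, and its closure contains $p$.
\item[(b)] $h=3$, and some multiple $\rho'$ of $R(\rho)$, by a scalar
of absolute value $\sqrt3$, satisfies $\ip{\rho}{\rho'}=-3$ and
$\ip{p}{\rho'}=-6$.
\end{enumerate}
\end{lemma}

\begin{proof}
By fact~\eqref{fact-covering} there is a Leech root
$l=(\lambda;1,w')$ with $(\xi/m-\lambda)^2\leq3$. Put $\hat l=l/\theta$
and $z=\ip{\hat s}{\hat l}=\bar m\ip{s}{l}/3$. Since
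$\ip{s}{l}\in\theta\E$, we have $z\in\theta^{-1}\E$ and
$3|z|^2\in h\Z$. So there are integers $j$, $k\geq0$ and $n\geq0$ with
\begin{equation}
\label{eq-integers}
z=\frac j2\pm\frac{k\theta}{6},\qquad 3j^2+k^2=4hn.
\end{equation}
The vector $\hat s/h-\hat l=(s/m-l)/\theta$ has middle coordinate~$0$.
Computing its norm in two ways gives
$(h+1-j)/h=(\xi/m-\lambda)^2/3\in[0,1]$. Also, adding $\rho$ to $l$
subtracts $h\theta/3$ from $z$. So we may suppose
\begin{equation}
\label{eq-ranges}
1\leq j\leq h+1,\qquad 0\leq k\leq h.
\end{equation}

Let $R$ be the triflection in $l$ with $\eta=(3\pm\theta)/2$, using the
sign from \eqref{eq-integers}. Then $R(\rho)=\rho+\eta\hat l$, so
\begin{equation}
\label{eq-reflected}
\ip{\rho}{R(\rho)}=-\bar\eta,\quad
\ip{\hat s}{R(\rho)}=\bar\eta z-h,\quad
\ip{p}{R(\rho)}=\bar\eta(z-1)-h.
\end{equation}
For real $u$, expanding the square gives the identity
$$
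\Bigl|\bar\eta\Bigl(\frac u2\pm\frac{k\theta}6\Bigr)-h\Bigr|^2
=h^2-\frac{F(u)}4,
\quad\text{where}\quad F(u)=3u(2h-u)+k(2h-k).
$$
The minimum of $\height_{R(\rho)}$ on $H$ is the height of $R^{-1}(s)$,
namely $|\ip{\hat s}{R(\rho)}|^2/h$. Therefore
$$
\min_H\height_{R(\rho)}=h-\frac{F(j)}{4h},
\qquad
\height_{R(\rho)}(p)=h-\frac{F(j-2)}{4h}.
$$
As $R(B_H)=\{\height_{R(\rho)}<h\}$, assertion (a) says that $F(j)>0$
and $F(j-2)\geq0$. By \eqref{eq-ranges} the first inequality always
holds, and the second holds if $j\geq2$.

So suppose $j=1$. Then $3+k^2=4hn$, so $k$ is odd, $k\neq1$, and
$$
F(-1)=2h(k-3-2n).
$$
If $k\geq5$ then $2n\leq(3+k^2)/(2k)<k-2$, so $F(-1)\geq0$ and (a)
holds. If $k=3$ then $h=3$ and $\bar\eta z=\eta=3-\bar\eta$. Now
\eqref{eq-reflected} gives $\ip{p}{R(\rho)}=-2\bar\eta$, and (b) holds
with $\rho'=\bar\eta R(\rho)$.
\end{proof}

\begin{lemma}
\label{lem-condition}
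In both cases of lemma~\ref{lem-reduction}, $U_H\cap R(B_H)$ meets $H$
and $B_H$.
\end{lemma}

\begin{proof}
(a) The set $R(B_H)$ contains a point of $H$. It also contains a point
of $B_H$, since the mirror of $R$ meets $B_H$. Join these two points to
$p$ by geodesics, omitting the endpoint $p$. By convexity these lie in
$R(B_H)\cap H$ and $R(B_H)\cap B_H$ respectively, and both enter $U_H$.

(b) Here $\bar m/\theta$ is a unit, so $p$ is a vector of $L$ of norm
$-3$. If a root $s'$ is not orthogonal to $p$ then
$|\ip{p}{s'}|^2\geq3$, so $\sinh^2d(p,s'^\perp)\geq\frac13$ by
\eqref{eq-distance}. Thus $U_H$ contains every $v$ with
$\cosh^2d(v,p)<\frac43$. Consider
$$
x=3p+\rho'-\rho,\qquad y=3p+\rho'.
$$
From \eqref{eq-products} and the inner products in (b) we read off the
following table.
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccc|ccc}
v&v^2&\ip{v}{p}&\ip{v}{\rho}&\ip{v}{\rho'}
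&\cosh^2d(v,p)&\height_{R(\rho)}(v)&\height_\rho(v)\\
\hline
x&-39&-12&-12&-15&16/13&25/13&48/13\\
y&-63&-15&-12&-18&25/21&12/7&16/7
\end{array}
$$
So $x$ and $y$ both lie in $U_H\cap R(B_H)$. Moreover $x\in H$ because
it is orthogonal to $\hat s=p-\rho$, and $y\in B_H$ because $16/7<3$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm-leech}]
By fact~\eqref{fact-cocompact}, the horoball $A$ is of the kind allowed
in section~\ref{sec-complements}. Fact~\eqref{fact-generate} and
lemmas~\ref{lem-reduction}--\ref{lem-condition} supply the two
hypotheses of theorem~\ref{thm-criterion}.
\end{proof}

\end{document}
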